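\documentclass[11pt]{article}

\title{An Optimal Modification Lemma for Forbidden Patterns\\ in Multi-Dimensional Arrays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{enumerate,amssymb,amsmath,amsthm,fullpage}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\maketitle

\begin{abstract}
A $d$-dimensional pattern $P$ is \emph{removable} if every copy of $P$, in every array, can be destroyed by a single change that creates no new copy. Ben-Eliezer, Korman and Reichman proved that patterns of side length at least $3\cdot 2^d$ are removable, apart from the binary \emph{almost homogeneous} patterns, which are constant outside one corner. They asked how the required side length depends on $d$.

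We show that it does not depend on $d$ at all. Over three or more letters every pattern is removable. Over two letters, a pattern with even one side of length at least $3$ is removable if and only if it is not almost homogeneous. The threshold $3$ is optimal for every $d\ge 2$. For the remaining binary $2\times\cdots\times 2$ patterns, again excluding the almost homogeneous ones, two changes suffice.

As a consequence, for every pattern other than the binary almost homogeneous ones and every $0<\tau<1$, one can distinguish arrays that are $(1-\tau)\epsilon$-close to being $P$-free from $\epsilon$-far arrays with $O_{d,\tau}(1/\epsilon)$ non-adaptive queries. For $d\geq 2$, the earlier tester needed a large pattern and a gap exceeding $4^d$ between the two distances. For binary almost homogeneous patterns in dimension $d\ge2$, whose testability was left open, we give tolerant testers making $\mathrm{poly}(1/\epsilon)$ queries, and prove that $O(1/\epsilon)$ non-adaptive queries do not suffice.
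\end{abstract}

\section{Introduction}

Searching for a pattern in a string, an image or a three-dimensional scan is a basic algorithmic task, and an exact answer generally requires reading much of the input. Property testing \cite{GGR,RS} relaxes the task: the algorithm only has to separate the arrays that avoid the pattern from those in which many entries must be changed to get rid of it. A \emph{tolerant} tester \cite{PRR} must also accept arrays that can be repaired with few changes.

The difficulty in analyzing such testers is that repairs can propagate. Changing an entry destroys the copies of the pattern $P$ that contain it, but it may complete other copies, which then have to be destroyed as well. An array with very few copies could therefore be far from $P$-free. Ben-Eliezer, Korman and Reichman \cite{BKR}, addressing a question of Fischer and Newman \cite{FN}, showed that this essentially never happens for large patterns. Call $P$ \emph{removable} if every copy of $P$ in every array has an entry that can be changed without creating a new copy. Call $P$ \emph{almost homogeneous} if one corner entry differs from the remaining entries, which are all equal. The \emph{modification lemma} of \cite{BKR} says that a $d$-dimensional pattern of side length $k\ge 3\cdot 2^d$ is removable unless the alphabet is binary and the pattern is almost homogeneous. For removable patterns they obtained a tester with $O_d(1/\epsilon)$ queries that separates distance $\epsilon$ from distance roughly $4^{-d}\epsilon$.

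Three questions were raised in \cite{BKR}. How large must $k$ be as a function of $d$? Which smaller patterns are removable? Can the almost homogeneous patterns be tested efficiently when $d\geq 2$?

We prove that the right condition is $k\ge 3$, in every dimension $d\geq2$. One side of length $3$ is enough, and over a non-binary alphabet no condition is needed. This answers the first question, and answers the second for all patterns but the binary $2\times\cdots\times2$ ones. For these we show that two changes suffice unless the pattern is almost homogeneous, which serves equally well for testing.

The exponential threshold in \cite{BKR} comes from a pigeonhole argument that looks for a short approximate period of $P$ along each axis. Our proof uses the central symmetry of a box instead. It starts from a constraint on pairs of unsuccessful changes that involves only their positions. This constraint always applies to a suitable reflected point, and it forces $P$ to agree with its reflection outside a single pair of entries.

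On the algorithmic side, we bring the ratio between the two distances arbitrarily close to $1$, still with $O(1/\epsilon)$ queries. We also answer the third question positively, and show that the binary almost homogeneous patterns are strictly harder than all others for non-adaptive testers.

\section{Related Work}

The closest work is \cite{BKR}, and we know of no later improvement of its modification lemma or of its multi-dimensional tester. For strings, \cite{BKR} already contains the full classification of removable patterns, and testers for them with ratio arbitrarily close to $1$. We take several ideas from that paper: recording the role that a changed entry plays in the copy it creates, deducing approximate periods from overlapping copies, comparing the distance with a hitting number, and sampling blocks.

Bian \emph{et al.} \cite{Bian} prove a substitution lemma for strings over at least three letters, starting from the fact that there are more possible changes than positions for a new copy. In $d$ dimensions the two counts are $(|\Gamma|-1)k^d$ and about $(2k-1)^d$, so this comparison calls for an alphabet $\Gamma$ of size exponential in $d$. Arrays avoiding one pattern are also studied in symbolic dynamics \cite{Pavlov,CMRW}. In particular, the binary almost homogeneous strings are exactly those whose avoidance defines a reducible shift; see \cite{CMRW}.

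Among general results on testing, regular languages can be tested with a number of queries independent of the input length \cite{AKNS}. Ben-Eliezer \cite{BE} showed that for $d\ge2$, every property of arrays of side $n$ defined by forbidden patterns of side $k$ has a one-sided non-adaptive tester with $O_d(k\epsilon^{-1/d}n^{d-1})$ queries. This covers small and almost homogeneous patterns, but the bound grows with $n$. None of our bounds depends on $n$.

\section{Notation and definitions}

We write $[n]=\{0,\ldots,n-1\}$, and $e_1,\ldots,e_d$ for the unit vectors. An \emph{array} is a function from a box in $\Z^d$ to a finite alphabet $\Gamma$ with $|\Gamma|\ge2$. It is an \emph{$(n,d)$-array} if the box is $[n]^d$. The pattern $P$ is an array of size $k_1\times\cdots\times k_d$. We always assume that all $k_i\ge2$, since a side of length $1$ splits the problem into independent slices of lower dimension. A \emph{window} of $A$ is a translate of the domain of $P$ contained in the domain of $A$. It is a \emph{copy} if $A$ agrees on it with the translated pattern, and $A$ is \emph{$P$-free} if it has no copies.

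We call $P$ \emph{exceptional} if $|\Gamma|=2$ and $P$ is almost homogeneous. A copy is \emph{stuck} if every change of one of its entries, to any other letter, creates a new copy. Thus $P$ is removable exactly when no array has a stuck copy.

As in \cite{BKR}, the \emph{deletion number} $d_P(A)$ is the least number of changes that make $A$ $P$-free, and the \emph{hitting number} $h_P(A)$ is the least size of a set of cells meeting all copies in $A$. An $(n,d)$-array is \emph{$\epsilon$-close} if $d_P(A)\le\epsilon n^d$ and \emph{$\epsilon$-far} if $d_P(A)\ge\epsilon n^d$. An \emph{$(\epsilon_1,\epsilon_2)$-tolerant tester} accepts $\epsilon_1$-close arrays and rejects $\epsilon_2$-far arrays, each with probability at least $2/3$. Its \emph{ratio} is $\epsilon_2/\epsilon_1$. An \emph{$\epsilon$-tester} is a $(0,\epsilon)$-tolerant tester. A tester is \emph{one-sided} if it never rejects a $P$-free array, and \emph{non-adaptive} if it chooses all of its queries in advance. Constants in $O(\cdot)$ and $\Omega(\cdot)$ with subscripts depend only on those subscripts.

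\section{Main Results}

Our main result is the modification lemma (Theorem~\ref{thm:mod}). Every non-exceptional pattern is removable, unless the alphabet is binary and all sides have length $2$, in which case two changes suffice. For exceptional patterns no bounded number of changes suffices.

It follows that $d_P(A)$ and $h_P(A)$ are within a factor depending only on $d$ for all non-exceptional patterns (Lemma~\ref{lem:hit}). For exceptional patterns we prove a version with an additive error (Lemma~\ref{lem:hit_exc}). Both inequalities lead to tolerant testers with ratio arbitrarily close to $1$ (Theorems~\ref{thm:test} and~\ref{thm:test_exc}). Together with a lower bound (Theorem~\ref{thm:lb}), this determines which patterns have non-adaptive testers with $O(1/\epsilon)$ queries (Corollary~\ref{cor:dichotomy}). Table~\ref{table} compares these results with those of \cite{BKR}.

\begin{table}[h]
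\centering\small
\begin{tabular}{|l|c|c|}
\hline
 & \cite{BKR} & this paper\\
\hline\hline
removability, $|\Gamma|\ge3$ & $k\ge3\cdot2^d$ & every $k$\\
removability, $|\Gamma|=2$, non-exceptional & $k\ge3\cdot2^d$ & $k\ge3$ (optimal)\\
$|\Gamma|=2$, $k=2$, non-exceptional & one change may fail & two changes suffice\\
\hline
patterns tested with $O_{d,\tau}(1/\epsilon)$ queries & removable & all non-exceptional\\
ratio of that tester & $(4^d+2^d)(1-\tau)^{-d}$ & $(1-\tau)^{-1}$\\
\hline
exceptional patterns, ratio $(1-\tau)^{-1}$ & open & $O_{d,\tau}(\epsilon^{-2-1/(d-1)})$\\
exceptional patterns, one-sided & open & $O_d(\epsilon^{-1-1/(d-1)})$\\
exceptional patterns, non-adaptive & -- & $\Omega_{k,d}(\epsilon^{-1}\log(1/\epsilon))$\\
\hline
\end{tabular}
\caption{\textbf{Summary of results} for patterns of side $k$ in dimension $d\ge2$, where $0<\tau<1$. The last three rows give numbers of queries.}
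\label{table}
\end{table}

\section{Modification Lemma}\label{sec:mod}

\begin{theorem}[Modification Lemma]\label{thm:mod}
Let $d\ge1$ and let $P$ be a non-exceptional $k_1\times\cdots\times k_d$ pattern over $\Gamma$.
\begin{enumerate}
\item If $|\Gamma|\ge3$, then $P$ is removable.
\item If $|\Gamma|=2$ and $k_i\ge3$ for some $i$, then $P$ is removable.
\item If $|\Gamma|=2$ and $k_1=\cdots=k_d=2$, then any copy of $P$ in any array can be destroyed by changing at most two entries of the array, so that the resulting array has no new copies.
\end{enumerate}
\end{theorem}

It is convenient to center the pattern at the origin. In this section its domain is
\[
I=\prod_{i=1}^d\Big\{-\frac{k_i-1}{2},\,-\frac{k_i-1}{2}+1,\,\ldots,\,\frac{k_i-1}{2}\Big\},
\]
so that $I=-I$. Arrays are translated accordingly. For a binary array $B$, we denote by $B^v$ the result of flipping its entry at $v$.

\begin{remark*}
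The theorem is sharp. Exceptional patterns are not removable \cite{BKR}, and in Appendix~\ref{app:exc} we show that no bounded number of changes suffices for them.

Two changes are sometimes needed in part~3. Let $d\geq2$, let all sides be $2$, and let $P$ be any of the $2^{2^{d-1}}$ binary patterns with $P(-x)\ne P(x)$ for all $x$. None of them is almost homogeneous. The $2^d$ windows $I+2x$, $x\in I$, tile a box of side $4$, and $I+2x$ meets $I$ only in $x$. Fill $I+2x$ with a translate of $P^{-x}$. Then $I$ is a copy, and flipping any $x\in I$ creates a copy at $I+2x$. This extends an example in \cite{BKR}.
\end{remark*}

The rest of the section proves Theorem~\ref{thm:mod}. Fix an array $A$ with a stuck copy, called the \emph{template}, and translate $A$ so that $A(p)=P(p)$ for $p\in I$. We record the unsuccessful changes in a directed graph on $I$.

\begin{definition}
For $x,x'\in I$ there is an \emph{arc} $x\to x'$ if $P(x)\ne P(x')$, the set $I+x-x'$ is a window of $A$, and
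\begin{equation}\label{eq:arc}
A(p+x-x')=P(p)\qquad\text{for all } p\in I\setminus\{x'\}.
\end{equation}
A \emph{$t$-jump} of $P$ is a pair $(p,p+t)$ of points of $I$ with $P(p)\ne P(p+t)$.
\end{definition}

The copies created by changing the entry at $x$ to a letter $\sigma\ne P(x)$ are exactly the windows $I+x-x'$ with $x\to x'$ and $P(x')=\sigma$. Since the template is stuck, at least $|\Gamma|-1$ arcs leave each point. The next observation follows from \eqref{eq:arc} and the equality of $A$ and $P$ on $I$.

\begin{observation}\label{obs:jump}
If $x\to x'$, then $(x,x')$ is the only $(x'-x)$-jump of $P$. Equivalently, $(x',x)$ is the only $(x-x')$-jump.
\end{observation}

All three parts of the theorem rest on the following lemma.

\begin{lemma}\label{lem:key}
If $x\to x'$ and $y\to y'$ are arcs and $x-x'+y'\in I$, then $x'\in\{y,y'\}$. In particular, if $y\to y'$, then every arc leaving $-y'$ ends at $y$ or at $y'$.
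\end{lemma}
\begin{proof}
Suppose that $x'\notin\{y,y'\}$, and let $q=x-x'+y'\in I$. Note that $q\ne y'$. Apply \eqref{eq:arc} to the first arc with $p=y'$, to the second with $p=q$, and to the first with $p=y$. This gives
\[
P(y')=A(q)=P(q)=A(q+y-y')=A(y+x-x')=P(y),
\]
contradicting $y\to y'$. For the last statement take $x=-y'$, so that $x-x'+y'=-x'\in I$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mod}, part 1]
At least two arcs leave each point, so some point $s$ has incoming arcs from two different points $y_1,y_2$. By Lemma~\ref{lem:key}, every arc leaving $-s$ ends in $\{y_1,s\}\cap\{y_2,s\}=\{s\}$. Hence at most one arc leaves $-s$, a contradiction.
\end{proof}

From now on $\Gamma=\{0,1\}$. Put $o(p)=P(p)+P(-p) \bmod 2$. Call $p$ \emph{odd} if $o(p)=1$, and \emph{even} otherwise. Call $r$ a \emph{root} if $r\to-r$. Note that $o(-p)=o(p)$, that roots are odd, and that odd points are nonzero.

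\begin{lemma}\label{lem:binary}
Every arc $x\to x'$ has the following properties.
\begin{enumerate}[(a)]
\item If $x'\ne-x$, then $o(x)\ne o(x')$.
\item Exactly one arc leaves $-x'$. It ends at $x'$ if $x'$ is odd, and at $x$ if $x'$ is even.
\item If also $y\to x'$, then $P^{x'}$ has no $(x-y)$-jump.
\item If $p,p'\in I\setminus\{x',-x'\}$ and $p+p'=x+x'$, then $o(p)=o(p')$.
\end{enumerate}
Moreover, odd points exist, and for each odd point $q$ at least one of $q,-q$ is a root.
\end{lemma}
\begin{proof}
(a) The pair $(-x',-x)$ has difference $x'-x$ and is not $(x,x')$. By Observation~\ref{obs:jump} we have $P(-x')=P(-x)$, whereas $P(x')\ne P(x)$.

(b) Some arc leaves $-x'$, and by Lemma~\ref{lem:key} each such arc ends at $x$ or $x'$. Exactly one of these two points has a value different from $P(-x')$. That point is $x'$ precisely when $x'$ is odd.

(c) Over a binary alphabet, an arc $x\to x'$ gives $A(p+x-x')=P^{x'}(p)$ for \emph{all} $p\in I$. So if $p$ and $p+x-y$ lie in $I$, the two arcs give $P^{x'}(p)=A(p+x-x')=P^{x'}(p+x-y)$.

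(d) Let $t=x+x'$. If $x'$ is even, then $-x'\to x$ by (b), so $(-x',x)$ is the only $t$-jump of $P$. If $x'$ is odd, then $-x'\to x'$ by (b), so by (c) every $t$-jump of $P$ contains $x'$. The pairs $(-p',p)$ and $(-p,p')$ have difference $t$ and avoid $\pm x'$, so in both cases they are not jumps. Thus $P(-p')=P(p)$ and $P(-p)=P(p')$, which gives $o(p)=o(p')$.

Finally, every arc has an odd end, by (a) or because it joins opposite points. Let $q$ be odd and let $q\to y$. If $y=-q$, then $q$ is a root. Otherwise $y$ is even by (a), so $-y\to q$ by (b). Applying (b) to this last arc gives $-q\to q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mod}, part 2]
Assume that $k_1\ge3$. We show that the existence of a stuck copy makes $P$ almost homogeneous. A \emph{line} is a maximal subset of $I$ on which only the first coordinate varies. A point $p\in I$ is \emph{inner} if $p\pm e_1\in I$. If $p$ is odd, one of $\pm p$ is a root, so $(-p,p)$ is the only $2p$-jump. Hence, for every odd inner point $p$ and $e=\pm e_1$,
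\begin{equation}\label{eq:inner}
P(-p+e)=P(p+e),\qquad P(-p-e)=P(p-e),\qquad\text{and so}\quad o(p+e)=o(p-e).
\end{equation}

\begin{claim}\label{clm:neighbor}
Let $r$ be a root, let $e=\pm e_1$, and suppose that $x=r+e\in I$ and $x\to x'$ with $x'\ne\pm r$. Then $x'+e$ is an odd inner point, and $r$ is not inner.
\end{claim}
\begin{proof}
Lemma~\ref{lem:key}, applied to $x\to x'$ and $r\to-r$, shows that $e-x'\notin I$. So $x'-e\notin I$, that is, $x'$ is an endpoint of its line. Since $k_1\ge3$, the point $q=x'+e$ is inner. In particular $q\ne\pm x'$, as both $x'$ and $-x'$ are endpoints. Since $r+q=x+x'$, Lemma~\ref{lem:binary}(d) gives $o(q)=o(r)=1$.

Now suppose that $r$ is inner. If $x'=-x$, apply Lemma~\ref{lem:key} with $r\to-r$ as the first arc and $x\to-x$ as the second. As $2r-x=r-e\in I$, we get $-r\in\{x,-x\}$, contrary to $x'\ne\pm r$. So $x'\ne-x$. By \eqref{eq:inner} and Lemma~\ref{lem:binary}(a),
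\begin{equation}\label{eq:parity}
o(r-e)=o(x)\ne o(x')=o(q+e).
\end{equation}
This implies that $r-e\ne\pm x'$. Also $q+e\ne\pm x'$, because $x'=q-e$ and $q\ne0$. But $(r-e)+(q+e)=x+x'$, so Lemma~\ref{lem:binary}(d) gives $o(r-e)=o(q+e)$, contradicting \eqref{eq:parity}.
\end{proof}

\begin{claim}\label{clm:lines}
There is an odd point $v$ such that $P^v$ is constant on every line.
\end{claim}
\begin{proof}
If $r+e\to-r$ for some root $r$ and some $e=\pm e_1$, then Lemma~\ref{lem:binary}(c), applied to this arc and to $r\to-r$, shows that $v=-r$ works. Assume that there is no such arc.

If a root $r$ were inner, Claim~\ref{clm:neighbor} would force both $r+e_1\to r$ and $r-e_1\to r$. Then $P$ would have two $e_1$-jumps, contrary to Observation~\ref{obs:jump}. So no root is inner, and therefore no odd point is inner. Take any root $r$, and $e=\pm e_1$ with $r+e\in I$. Claim~\ref{clm:neighbor} now forces $r+e\to r$. Thus $(r,r+e)$ is the only $e$-jump. Since $r$ is an endpoint of its line, $v=r$ works.
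\end{proof}

Let $v$ be as in Claim~\ref{clm:lines}, let $\Lambda$ be its line, and put $b=P(-v)$. Since $P^v(v)=P^v(-v)=b$, the pattern $P$ equals $b$ on $\Lambda\cup(-\Lambda)$, except at $v$. Every other line is constant, and so is its reflection. An inner point $x$ of such a line cannot be odd, because \eqref{eq:inner} would give $P(-x)=P(-x+e_1)=P(x+e_1)=P(x)$. So all points of these lines are even, and $\pm v$ are the only odd points.

Suppose that one of these other lines has value $1-b$. Let $x$ be an inner point on it, and let $x\to x'$. Since $x$ is even, $x'$ is odd. Also $P(x')=b$, so $x'=-v$. By \eqref{eq:arc}, each neighbor of $-v$ on its line has value $1-b$, and hence equals $v$. So $-v$ is an endpoint and is adjacent to $v$, which is then an endpoint of the same line. This contradicts $k_1\ge3$.

Therefore $P$ equals $b$ everywhere except at $v$. If $v$ is not a corner, then $v\pm e_j\in I$ for some $j$. An arc leaving $v-e_j$ must end at $v$, but both $(v-e_j,v)$ and $(v,v+e_j)$ are $e_j$-jumps. This contradicts Observation~\ref{obs:jump}, so $P$ is almost homogeneous.
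\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mod}, part 3]
Here $I=\{\pm\frac12\}^d$. A copy that is not stuck needs only one change, so we again consider the stuck template. If $d=1$, a non-exceptional pattern is constant and admits no arcs. Hence $d\ge2$.

We first show that there are roots $r,q$ with $q\ne\pm r$. Otherwise the only odd points are $\pm r$, where $r$ is a root. Each neighbor $r+e\in I$, with $e=\pm e_i$, is then even, so it has an arc to $r$ or to $-r$. By Observation~\ref{obs:jump} in the first case, and Lemma~\ref{lem:binary}(c) in the second, $P$ has exactly one $e_i$-jump. View these $d$ jumps as edges of the cube $I$. Each two-dimensional face contains an even number of jumps, so any two of them lie in a common face and share a vertex. The cube has no triangles, so all $d$ edges share a vertex $w$. Then $P^w$ is constant and $P$ is almost homogeneous, which was excluded.

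If exactly one arc $x\to x'$ leaves $x$, then $A^x$ has exactly one new copy, at $I+x-x'$. Call it the \emph{$x$-copy}. By Lemma~\ref{lem:binary}(b), it is defined for every root $x$. If some $x$-copy is not stuck in $A^x$, a second change destroys it without creating copies, and we are done. Assume therefore that all $x$-copies are stuck.

Lemma~\ref{lem:binary} now applies to each $x$-copy as well. Each has its own roots, while oddness depends only on $P$. Explicitly, $u$ being a root of a copy at $I+m$ in an array $B$ implies that $B(m+p+2u)=P(p)$ for all $p\in I\setminus\{-u\}$.

Consider two copies among the template and the $x$-copies, at $I+m$ in $B$ and at $I+m'$ in $B'$. Say that they \emph{clash at} $(z,p,p')\in I^3$ if $z=m+p=m'+p'$ and $P(p)\ne P(p')$. In that case
\begin{equation}\label{eq:clash}
\text{the two copies have no common root $u$ with } -u\notin\{z,p,p'\}.
\end{equation}
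Indeed, such a root would give $B(z+2u)=P(p)\ne P(p')=B'(z+2u)$. But $z+2u\notin I$, since $z\ne-u$, and $B$ and $B'$ agree outside $I$.

The template and the $q$-copy clash at $(q,q,-q)$, and one of $\pm r$ is a root of the $q$-copy. By \eqref{eq:clash}, $r$ and $-r$ cannot both be roots of the template. So the template has an arc $-r\to y$ with $y\ne r$. By Lemma~\ref{lem:binary}(a) and~(b), the point $x=-y$ is even and $x\to-r$ is the only arc leaving it.

Now consider the template, the $r$-copy at $I+2r$, and the $x$-copy at $I+x+r$. The first two clash at $(r,r,-r)$, the first and third at $(x,x,-r)$, and the last two at $(r,-r,y)$. None of these triples contains $q$ or $-q$. Each of the three copies has $q$ or $-q$ as a root, so two of them share such a root. This contradicts \eqref{eq:clash}.
\end{proof}

\section{Characterizations of the Deletion Number}

From here on the pattern is a $(k,d)$-array with $k\ge2$. Put $\alpha_d=4^d+2^d$. The following inequality was proved in \cite{BKR} for removable patterns, and Theorem~\ref{thm:mod} extends it to all non-exceptional ones. A proof is included in Appendix~\ref{app:hit}.

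\begin{lemma}[Deletion number and hitting number]\label{lem:hit}
If $P$ is a non-exceptional $(k,d)$-array, then $h_P(A)\le d_P(A)\le\alpha_d h_P(A)$ for every array $A$.
\end{lemma}

For exceptional patterns the quotient $d_P(A)/h_P(A)$ is unbounded. When $d\ge2$, however, allowing a small additive error restores a linear bound. The proof is in Appendix~\ref{app:exc}.

\begin{lemma}[The exceptional case]\label{lem:hit_exc}
If $d\ge2$ and $P$ is an exceptional $(k,d)$-array, then for every $(n,d)$-array $A$ and every integer $\lambda\ge1$,
\[
d_P(A)\le\lambda\, h_P(A)+\lambda^{1-d}\Big(\frac{n}{k-1}\Big)^d.
\]
\end{lemma}

\section{Testers for Pattern Freeness}

The tester of \cite{BKR} estimates the hitting number, and so loses the factor $\alpha_d$. Ours estimates the deletion number itself, by repairing random blocks optimally. The lemmas above are needed only for the copies that cross block boundaries, so their loss affects only a small part of the cost. The next two theorems are proved in Appendix~\ref{app:test}.

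\begin{theorem}[Tolerant tester for non-exceptional patterns]\label{thm:test}
Let $P$ be a non-exceptional $(k,d)$-array and let $0<\tau,\epsilon<1$. Then $P$-freeness has a non-adaptive $((1-\tau)\epsilon,\epsilon)$-tolerant tester making $O_d(\tau^{-d-2}\epsilon^{-1})$ queries. It also has a one-sided non-adaptive $\epsilon$-tester making $O_d(\epsilon^{-1})$ queries.
\end{theorem}

\begin{theorem}[Tolerant tester for exceptional patterns]\label{thm:test_exc}
Let $d\ge2$, let $P$ be an exceptional $(k,d)$-array and let $0<\tau,\epsilon<1$. Then $P$-freeness has a non-adaptive $((1-\tau)\epsilon,\epsilon)$-tolerant tester making $O_{d,\tau}\big(\epsilon^{-1}(\epsilon k^d)^{-d/(d-1)}\big)$ queries. It also has a one-sided non-adaptive $\epsilon$-tester making $O_d\big(\epsilon^{-1}(\epsilon k^d)^{-1/(d-1)}\big)$ queries.
\end{theorem}

For non-adaptive testers some loss in the exceptional case is unavoidable, even with two-sided error and no tolerance. This is proved in Appendix~\ref{app:lb}.

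\begin{theorem}[Lower bound]\label{thm:lb}
Let $d\ge2$ and let $P$ be an exceptional $(k,d)$-array. For all sufficiently small $\epsilon$, and all $n$ sufficiently large in terms of $k,d,\epsilon$, every non-adaptive $\epsilon$-tester for $P$-freeness of $(n,d)$-arrays makes $\Omega_{k,d}(\epsilon^{-1}\log(1/\epsilon))$ queries.
\end{theorem}

\begin{corollary}\label{cor:dichotomy}
For a fixed $(k,d)$-array $P$ with $k,d\ge2$, the property of $P$-freeness has non-adaptive $\epsilon$-testers with $O(1/\epsilon)$ queries if and only if $P$ is not exceptional.
\end{corollary}

\section{Discussion and Open Questions}

We have found the exact size threshold in the modification lemma, and shown that every single forbidden pattern in dimension $d\geq2$ can be tested with ratio arbitrarily close to $1$. Three questions remain.

First, we have not determined which binary $2\times\cdots\times2$ patterns need the second change. Are the patterns with $P(-x)\ne P(x)$ for all $x$ the only non-exceptional ones that do?

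Second, our bounds for exceptional patterns do not match. The non-adaptive complexity lies between $\epsilon^{-1}\log(1/\epsilon)$ and $\epsilon^{-1-1/(d-1)}$, and we do not know whether an adaptive tester can make $O(1/\epsilon)$ queries.

Third, our tolerant testers solve an optimization problem on each sampled block, and we bound only their number of queries. The tester of \cite{BKR} has a larger ratio but runs in time linear in $1/\epsilon$. It would be interesting to achieve that running time with ratio close to $1$.

\appendix

\section{Characterizations of the Deletion Number: Proofs}\label{app:hit}

\begin{proof}[Proof of Lemma~\ref{lem:hit}]
Every copy must be changed, so $h_P(A)\le d_P(A)$. If $k=2$, there are at most $2^dh_P(A)$ copies, and Theorem~\ref{thm:mod} gives $d_P(A)\le2^{d+1}h_P(A)\le\alpha_dh_P(A)$.

Let $k\ge3$, so that $P$ is removable. We follow the two-phase procedure of \cite{BKR}, in the coordinates of Section~\ref{sec:mod}. Let the \emph{center} $c\in I$ have all coordinates $0$ if $k$ is odd, and all coordinates $\frac12$ if $k$ is even. Then $c+w\in I$ for every $w\in\Z^d$ with $\|w\|_\infty<k/2$. Halving each side shows that a subset of $I$ with pairwise $\ell_\infty$-distances at least $k/2$ has at most $2^d$ points.

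In the first phase, as long as some original copy is untouched, choose one and change the entry at its center. A chosen copy does not contain the center of an earlier one, so their offset has norm at least $k/2$. Hence each cell lies in at most $2^d$ chosen copies, and at most $2^dh_P(A)$ copies are chosen.

Consider one of these changes, with the chosen copy as the template in the current array. If it creates two copies, they correspond to arcs $c\to y_1$ and $c\to y_2$ with $y_1\neq y_2$. Lemma~\ref{lem:key}, whose proof does not use that the template is stuck, gives $c-y_1+y_2\notin I$. So $\|y_1-y_2\|_\infty\ge k/2$, and each change creates at most $2^d$ copies. Thus at most $4^dh_P(A)$ copies remain after the first phase. In the second phase we use removability to destroy them with at most one change each.
\end{proof}

\section{Testers for Pattern Freeness: Proofs}\label{app:test}

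We combine block sampling, as in \cite{BKR}, with a randomly shifted grid in the manner of Hochbaum and Maass \cite{HM}.

\begin{proof}[Proof of Theorems~\ref{thm:test} and~\ref{thm:test_exc}]
We start with two crude ways to repair an array $B$ whose sides are at most $m$, measuring coordinates from its lowest corner.
\begin{enumerate}[(i)]
\item The cells with all coordinates congruent to $-1$ modulo $k$ meet every window. So for non-exceptional $P$, Lemma~\ref{lem:hit} gives $d_P(B)\le\alpha_d(m/k)^d$.
\item For exceptional $P$, we may assume by symmetry that its only $1$ is at the origin of $[k]^d$. Writing $1$ in every cell whose coordinates are all positive multiples of $k-1$ makes $B$ $P$-free. There are at most $(2m/k)^d$ such cells.
\end{enumerate}
In particular, no array is $\epsilon$-far if $\epsilon k^d>\alpha_d$. So assume that $\epsilon k^d\le\alpha_d$.

Put $\alpha=\alpha_d$ if $P$ is non-exceptional. Otherwise put
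\[
\alpha=\Big\lceil\big(8/(\tau\epsilon(k-1)^d)\big)^{1/(d-1)}\Big\rceil=O_{d,\tau}\big((\epsilon k^d)^{-1/(d-1)}\big).
\]
By Lemmas~\ref{lem:hit} and~\ref{lem:hit_exc}, every $(n,d)$-array $A'$ satisfies
\begin{equation}\label{eq:removal}
d_P(A')\le\alpha\, h_P(A')+\tau\epsilon n^d/8.
\end{equation}
It suffices to give a one-sided tester with $O_d(\alpha/\epsilon)$ queries, for which we take $\tau=1/2$, and a tolerant tester with $O_d(\alpha^d\tau^{-d-2}/\epsilon)$ queries.

\medskip\noindent\textbf{The one-sided tester.}
Split the set $[n-k+1]^d$ of starting locations into $\lfloor n/k\rfloor^d$ boxes of side at most $k$. The windows starting in one box share a cell. If $A$ is $\epsilon$-far, then $h_P(A)\ge\epsilon n^d/(2\alpha)$ by \eqref{eq:removal}. So a copy starts in at least an $\epsilon k^d/(2\alpha)$ fraction of the boxes. The tester samples $\lceil4\alpha/(\epsilon k^d)\rceil$ boxes, reads the at most $(2k)^d$ cells covered by the windows starting in each, and rejects if it sees a copy.

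\medskip\noindent\textbf{A local approximation of the deletion number.}
Let $M=\lceil16d\alpha/\tau\rceil$ and $L=Mk$. If $n<L$, the tolerant tester reads all of $A$, using at most $L^d\le\alpha_dM^d/\epsilon$ queries. Assume that $n\ge L$.

For $z\in Z=\{-L+1,\ldots,n-1\}^d$, define the block $B_z=(z+[L]^d)\cap[n]^d$. A cell $x\in B_z$ is \emph{marginal} if some coordinate of $x-z$ is less than $k$ or at least $L-k$. Give marginal cells weight $1+\alpha$, and other cells weight $1$. Let $\phi(z)$ be the least weight of a set of cells of $B_z$ that can be changed so as to leave no copy contained in $B_z$. It is determined by the entries in $B_z$. We claim that $\Phi=L^{-d}\sum_{z\in Z}\phi(z)$ satisfies
\begin{equation}\label{eq:Phi}
(1-\tau/8)\,d_P(A)-\tau\epsilon n^d/8\ \le\ \Phi\ \le\ (1+\tau/8)\,d_P(A).
\end{equation}

Choose $\sigma\in[L]^d$ uniformly. The blocks $B_z$ with $z\equiv\sigma\pmod L$ partition $[n]^d$, and the sum $\Phi_\sigma$ of their values $\phi(z)$ has expectation $\Phi$. Let $W$ be the set of marginal cells in this partition. Each cell lies in $W$ with probability at most $2d/M\le\tau/(8\alpha)$. Let $D$ be the set of cells changed in an optimal repair of $A$. Restricting this repair to the blocks shows that $\Phi_\sigma\le|D|+\alpha|D\cap W|$. Taking expectations gives the upper bound.

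For the lower bound, apply a repair of weight $\phi(z)$ in each block of the partition. Let $D'$ be the set of changed cells and $A'$ the resulting array. Every copy in $A'$ crosses a block boundary, so it is contained in $W$. It either meets $D'$, or is also a copy in $A$ and meets $D$. Thus $h_P(A')\le|D'\cap W|+|D\cap W|$. By \eqref{eq:removal},
\[
d_P(A)\le|D'|+d_P(A')\le\Phi_\sigma+\alpha|D\cap W|+\tau\epsilon n^d/8.
\]
Taking expectations proves \eqref{eq:Phi}.

\medskip\noindent\textbf{Sampling.}
We have $\phi(z)=O_d(M^d)$ for all $z$. For non-exceptional $P$ this follows from (i), since $\alpha=\alpha_d$. For exceptional $P$, the grid in (ii) uses at most $2M$ values of each coordinate, of which at most four lie in the marginal range. Its weight is therefore at most $(2M)^d+4d\alpha(2M)^{d-1}$, and $\alpha\le M$.

For a uniformly random $z\in Z$, put $X=\phi(z)|Z|/(Ln)^d$. Then $\mu:=\E X=\Phi/n^d$. Since $|Z|\le(2n)^d$, we have $0\le X\le\beta$, where $\beta=C_d/k^d$ for a constant $C_d\geq1$. The tester averages $N=\lceil96\beta/(\tau^2\epsilon)\rceil$ independent samples of $X$, and accepts if the average is less than $(1-\tau/2)\epsilon$. The variance of the average is at most $\beta\mu/N$.

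If $A$ is $(1-\tau)\epsilon$-close, then $\mu\le(1-3\tau/4)\epsilon$ by \eqref{eq:Phi}, so an error requires a deviation of at least $\tau\epsilon/4$. If $A$ is $\epsilon$-far, then $\mu\ge(1-\tau/4)\epsilon$, so an error requires a deviation of at least $\tau\mu/4$. In both cases Chebyshev's inequality bounds the error probability by $32\beta/(N\tau^2\epsilon)\le1/3$. The number of queries is at most $NL^d=O_d(M^d/(\tau^2\epsilon))=O_d(\alpha^d\tau^{-d-2}/\epsilon)$.
\end{proof}

\section{Almost Homogeneous Patterns}\label{app:exc}

In this appendix and the next, $P$ is exceptional. After reflecting coordinates and exchanging the letters, we may assume that its only $1$ is at the origin of $[k]^d$. Call $y$ a \emph{successor} of $x$ if $y-x\in[k]^d\setminus\{0\}$. A copy starts at $x\in[n-k+1]^d$ exactly when $x$ holds $1$ and none of its successors does.

\begin{proof}[Proof of Lemma~\ref{lem:hit_exc}]
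We join each point of a hitting set to a sparse family of parallel lines, as in the classical construction of short networks through points in a cube \cite{Few}.

Put $\kappa=k-1$. Let $G$ consist of all $z\in\Z^d$ such that $z_1$ is a positive multiple of $\kappa$ and $z_2,\ldots,z_d$ are positive multiples of $\lambda\kappa$. Then $|G\cap[n]^d|\le\lambda^{1-d}(n/\kappa)^d$, and each $z\in G$ has the successor $z+\kappa e_1\in G$.

Let $H$ be a smallest set meeting all copies in $A$. For each $p\in H$, choose $z\in G$ with $0<z_i-p_i\le\lambda\kappa$ for all $i$. Define points $p^0=p,p^1,\ldots,p^\lambda=z$ by $p^j_i=\min(p_i+j\kappa,z_i)$. Let $S$ be the union of $G$ and all of these sequences. Every point of $S$ has a successor in $S$, and $|S\setminus G|\le\lambda|H|$.

Write $1$ in all cells of $S\cap[n]^d$, and suppose that a copy starts at $x$ in the resulting array. The successors of $x$ hold $0$, so none of them is in $S$, and therefore $x\notin S$. The window was thus unchanged. It is a copy in $A$ that avoids $H\subseteq S$, a contradiction.
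\end{proof}

The next claim shows that a single copy can be expensive to delete.

\begin{claim}\label{clm:chain}
Let $\ell\ge1$ and $s=4k\ell$. Let $B$ be a binary $(s,d)$-array, and let $R\subseteq[2\ell]^d$ be a set of at least $\ell$ cells holding $1$. Suppose that $B(y)=0$ whenever $2\ell\le\|y\|_\infty\le s-k$ and $y\ge x$ coordinatewise for some $x\in R$. Then $d_P(B)\ge\ell$.
\end{claim}
\begin{proof}
Let $B'$ be $P$-free. If it vanishes on $R$, it differs from $B$ in at least $\ell$ cells. Otherwise start at a cell of $R$ holding $1$ in $B'$. While the current cell has norm at most $s-k$, move to a successor holding $1$ in $B'$. The sum of the coordinates increases at each step, so the norm eventually exceeds $s-k$. The norm starts below $2\ell$ and grows by at most $k-1$ per step. The interval from $2\ell$ to $s-k$ contains at least $(k-1)\ell$ integers, so at least $\ell$ visited cells have their norm in it. All of them hold $0$ in $B$.
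\end{proof}

For example, the $(s,d)$-array whose ones are at $0,e_1,\ldots,(\ell-1)e_1$ has exactly one copy, and deletion number at least $\ell$. The same argument applies to non-cubic exceptional patterns, with $k$ the longest side.

\section{A Lower Bound for Testing Pattern Freeness}\label{app:lb}

The hard instances contain rows of ones that step sideways once. Such a step is visible only to two queries on opposite sides of it, and each query is useful for essentially one length scale. Averaging over scales in this way is familiar from lower bounds for testing monotonicity \cite{EKKRV,BRY}.

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
Let $\ell$ range over the powers of two $1,2,4,\ldots$ for which $p_\ell:=4\epsilon(4k)^d\ell^{d-1}\le1$. For small $\epsilon$, the number $J$ of these scales is $\Omega_{k,d}(\log(1/\epsilon))$. For each scale put $s=4k\ell$, and define two distributions $\mathcal Y_\ell$ and $\mathcal N_\ell$ as follows.

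In both, all cells with $x_1\equiv-1\pmod s$ hold $1$. We call them \emph{walls}. Each cube $z+[s]^d\subseteq[n]^d$ with $z\in s\Z^d$ is \emph{active} independently with probability $p_\ell$. For each active cube choose, uniformly and independently,
\[
a_2\in\{0,2,\ldots,2\ell-2\},\qquad a_3,\ldots,a_d\in[\ell],\qquad c\in\{\ell,\ldots,2\ell-1\},\qquad b\in\{0,1\}.
\]
In $\mathcal Y_\ell$, write $1$ at $z+(u,a_2+b,a_3,\ldots,a_d)$ for every $u\in[s-1]$. In $\mathcal N_\ell$ do the same, but replace $b$ by $1-b$ when $u\ge c$. All other cells hold $0$.

Every array from $\mathcal Y_\ell$ is $P$-free: a $1$ in a wall is followed by a $1$ in direction $e_2$, and any other $1$ is followed by a $1$ in direction $e_1$. In $\mathcal N_\ell$, each active cube with $b=1$ requires at least $\ell$ changes, by Claim~\ref{clm:chain} with $R$ the first $c$ ones of its row. The number of such cubes is binomial with mean $\frac12p_\ell\lfloor n/s\rfloor^d=(2-o(1))\epsilon n^d/\ell$ as $n\to\infty$. For large $n$, an array from $\mathcal N_\ell$ is therefore $\epsilon$-far with probability at least $11/12$. So the acceptance probabilities of an $\epsilon$-tester on $\mathcal Y_\ell$ and on $\mathcal N_\ell$ differ by at least $1/4$, for every scale $\ell$.

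Fix a set $Q$ of at most $m$ queries, and let $\Delta_\ell(Q)$ be the total variation distance between the answers under the two distributions. Partition the cells into \emph{strips} according to the value of $(\lfloor x_2/2\rfloor,x_3,\ldots,x_d)$. This partition does not depend on $\ell$. Since $s$ is even, the choice of $a_2,\ldots,a_d$ in an active cube selects one strip, which contains both possible rows. Call an active cube \emph{split} if it contains two queries in its selected strip, one with $x_1-z_1<c$ and one with $x_1-z_1\ge c$.

Condition on all the random choices except the bits $b$. If no cube is split, the answers have the same distribution under $\mathcal Y_\ell$ and $\mathcal N_\ell$, because $b$ and $1-b$ are both uniform. Hence $\Delta_\ell(Q)$ is at most the probability that some cube is split.

For $q\in Q$, let $\delta(q)$ be the least positive value of $q'_1-q_1$ over the queries $q'$ in the strip of $q$, or $\infty$ if there is none. In a split cube, consider a last query $q$ before position $c$ in the selected strip. It satisfies $\delta(q)<s$ and $q_1-z_1<c\le q_1-z_1+\delta(q)$. For a fixed $q$, the probability that its cube is active, its strip is selected, and $c$ falls in this range is at most
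\[
p_\ell\cdot\ell^{-(d-1)}\cdot\frac{\delta(q)}{\ell}=4\epsilon(4k)^d\,\frac{\delta(q)}{\ell}.
\]
The sum of $\delta(q)/\ell$ over the powers of two $\ell>\delta(q)/(4k)$ is at most $8k$. Therefore
\[
\sum_\ell\Delta_\ell(Q)\le8(4k)^{d+1}\epsilon m.
\]
Averaging over the coins of a non-adaptive tester with $m$ queries gives $J/4\le8(4k)^{d+1}\epsilon m$, as required.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AKNS}
N. Alon, M. Krivelevich, I. Newman and M. Szegedy (2001).
\newblock Regular languages are testable with a constant number of queries,
\newblock {\em SIAM Journal on Computing}, 30, 1842--1862.

\bibitem{BE}
O. Ben-Eliezer (2019).
\newblock Testing local properties of arrays,
\newblock {\em ITCS}. arXiv:1811.07448.

\bibitem{BKR}
O. Ben-Eliezer, S. Korman and D. Reichman (2017).
\newblock Deleting and testing forbidden patterns in multi-dimensional arrays,
\newblock {\em ICALP}, 9:1--9:14. arXiv:1607.03961.

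\bibitem{Bian}
P. Bian, P. Charalampopoulos, L. A. K. Ayad, M. Mohamed, S. P. Pissis and G. Loukides (2025).
\newblock Resilient pattern mining,
\newblock arXiv:2506.04935.

\bibitem{BRY}
E. Blais, S. Raskhodnikova and G. Yaroslavtsev (2014).
\newblock Lower bounds for testing properties of functions over hypergrid domains,
\newblock {\em CCC}, 309--320.

\bibitem{CMRW}
N. Chandgotia, B. Marcus, J. Richey and C. Wu (2024).
\newblock Shifts of finite type obtained by forbidding a single pattern,
\newblock arXiv:2409.09024.

\bibitem{EKKRV}
F. Erg\"un, S. Kannan, R. Kumar, R. Rubinfeld and M. Viswanathan (2000).
\newblock Spot-checkers,
\newblock {\em Journal of Computer and System Sciences}, 60, 717--751.

\bibitem{Few}
L. Few (1955).
\newblock The shortest path and the shortest road through $n$ points,
\newblock {\em Mathematika}, 2, 141--144.

\bibitem{FN}
E. Fischer and I. Newman (2007).
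\newblock Testing of matrix-poset properties,
\newblock {\em Combinatorica}, 27, 293--327.

\bibitem{GGR}
O. Goldreich, S. Goldwasser and D. Ron (1998).
\newblock Property testing and its connection to learning and approximation,
\newblock {\em JACM}, 45, 653--750.

\bibitem{HM}
D. S. Hochbaum and W. Maass (1985).
\newblock Approximation schemes for covering and packing problems in image processing and VLSI,
\newblock {\em JACM}, 32, 130--136.

\bibitem{PRR}
M. Parnas, D. Ron and R. Rubinfeld (2006).
\newblock Tolerant property testing and distance approximation,
\newblock {\em Journal of Computer and System Sciences}, 72, 1012--1042.

\bibitem{Pavlov}
R. Pavlov (2011).
\newblock Perturbations of multidimensional shifts of finite type,
\newblock {\em Ergodic Theory and Dynamical Systems}, 31, 483--526.

\bibitem{RS}
R. Rubinfeld and M. Sudan (1996).
\newblock Robust characterizations of polynomials with applications to program testing,
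\newblock {\em SIAM Journal on Computing}, 25, 252--271.

\end{thebibliography}

\end{document}
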